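\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\pd}[1]{\mathrm{#1}}
\newcommand{\oto}{\to_{\mathrm{o}}}
\newcommand{\tp}{\sy{top}}
\newcommand{\nil}{\sy{nil}}
\newcommand{\mk}{\operatorname{mark}}
\newcommand{\er}{\operatorname{er}}
\newcommand{\vw}{\operatorname{view}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\enc}[1]{\lceil #1\rceil}
\newcommand{\xs}{\mathit{xs}}
\newcommand{\ys}{\mathit{ys}}
\newcommand{\cons}{\mathbin{:}}
\allowdisplaybreaks

\title{A Complete Transformation of Outermost into\\
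Context-Sensitive Rewriting with Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Endrullis and Hendriks reduced outermost termination of term rewriting
systems (TRSs) to context-sensitive termination. Their transformation is
complete for quasi-left-linear TRSs and can have exponential size. We give
a transformation that is sound and complete for \emph{every} TRS and has
\emph{linear} size. An outermost step from a term of height $h$ is
simulated by $O(1+ah)$ steps, where $a$ counts the enclosing subterms that
fail to be redexes only because of a repeated variable. For
quasi-left-linear TRSs this is a constant, and with finitely many further
rules it is exactly one step.

The bound is optimal: for a fixed system of six rules, every complete
transformation that labels terms by a finite algebra needs $\Omega(ah)$
steps. Moreover, no complete step-for-step simulation of that system by
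labeled rules exists, whatever the labels are.
\end{abstract}

\section{Introduction}

Under the outermost strategy a redex may be contracted only if no other
redex contains it. Context-sensitive rewriting~\cite{Lu98} imposes a
simpler restriction: each function symbol declares the arguments in which
rewriting is permitted. Since strong termination methods exist for
context-sensitive TRSs ($\mu$TRSs), it is useful to express the first
restriction by the second. Such a transformation is \emph{sound} if
termination of the target implies outermost termination of the source, and
\emph{complete} if the converse holds. The target has to terminate on all
its terms, including those that represent no term of the source.

Endrullis and Hendriks~\cite{EH10} use semantic labeling~\cite{Za95} to
mark redexes, and forbid rewriting below marks. Their main theorem concerns
\emph{dynamic context extension}. This transformation turns each outermost
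step into one step and is sound for all TRSs. It is complete for
\emph{quasi-left-linear} TRSs, in which every non-linear left-hand side is
an instance of a linear one.

The theorem has two limitations. The first is the linearity hypothesis.
As observed in~\cite[Section~5]{EH10}, the method fails on the outermost
terminating system
\[
  \sy f(x)\to\sy g(\sy f(x),\sy f(x))\qquad\qquad \sy g(x,x)\to\sy b
\]
because a finite algebra cannot tell whether the arguments of $\sy g$ are
equal. The second is size. Completeness is obtained by labeling each symbol
with the values of all its arguments. For the two rules
$\sy f(x_1,\dots,x_n)\to\sy a$ and $\sy g(\sy a)\to\sy a$ the algebra must
separate $\sy a$ from $\sy g(\sy a)$, which gives at least $2^n$ labeled
rules. The other transformation of~\cite{EH10}, \emph{dynamic labeling}, is
proved complete only for left-linear TRSs and correctly labeled start
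terms.

We remove both limitations. Call a term a \emph{candidate} if it matches a
left-hand side when repetitions of variables are ignored. We mark all
candidates and use no other labels. In the example every $\sy f$ and every
$\sy g$ is marked. A step below a marked $\sy g$ is still possible, but
only through a checking procedure, which must find a position where the two
arguments differ.

The difficulty is completeness. An arbitrary term of the target can contain
wrong marks, and also procedures that are halfway through a check that
never took place. Duplicating rules can copy both indefinitely. We deal
with wrong marks by verifying the absence of a mark whenever we rely on it
near a step. A wrongly unmarked symbol then becomes a barrier that no
information crosses. We deal with unfinished procedures by running each
check twice: first nondeterministically, recording the choices, and then
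from the start, following the record. A fake first run is exposed by the
second. A fake second run has at most one outcome and can be identified
with it.

An \emph{obstacle} of an outermost step is a candidate strictly above the
contracted redex. Steps of quasi-left-linear TRSs have no obstacles. We
write $\oto$ for outermost rewriting and $\enc t$ for the marked form of a
ground term $t$.

\begin{theorem}\label{thm:main}
From every TRS $R$ one can construct finite $\mu$TRSs
$S(R)\subseteq S^+(R)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Each of the two systems is terminating if and only if $R$ is
outermost ground terminating. In each of them, $\enc s$ is terminating if
and only if $s$ is outermost terminating, and $\enc s\to^*\enc t$ if and
only if $s\oto^*t$.
\item The size of $S(R)$ is linear in the size of $R$. If $s\oto t$ has
$a$ obstacles and $s$ has height $h$, then $\enc s\to^+\enc t$ in $S(R)$
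in at most $c_R(1+ah)$ steps, where $c_R$ depends only on $R$.
\item If $s\oto t$ has no obstacles, then $\enc s\to\enc t$ in $S^+(R)$ in
exactly one step.
\end{enumerate}
\end{theorem}

Thus $S^+(R)$ is complete for all TRSs and keeps the one-to-one
correspondence of~\cite{EH10} for quasi-left-linear ones.
Corollary~\ref{cor:open} treats terms with variables, again without a
linearity hypothesis.

One would like to have completeness and one step per step for all TRSs at
once. We show that this is impossible for labeling transformations. For a
fixed TRS, every terminating $\mu$TRS that simulates it on terms labeled by
a finite algebra needs $\Omega(ah)$ steps, whatever auxiliary symbols and
rules it uses (Theorem~\ref{thm:lower}). So the bound in~(ii) is optimal,
and the optimal overhead in terms of the height alone is $\Theta(h^2)$. A
step-for-step simulation by labeled rules remains impossible with
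infinitely many labels, even if they depend on the context and on the whole
rewrite sequence (Theorem~\ref{thm:onestep}).

\subsection*{Related work.}
Gnaedig and Kirchner~\cite{GK09} prove outermost termination directly, by
induction. Raffelsieper and Zantema~\cite{RZ09} transform quasi-left-linear
TRSs into ordinary TRSs. Thiemann~\cite{Th09} gives a sound and complete
transformation for arbitrary TRSs whose target is \emph{innermost}
rewriting; there the strategy itself tests that a term is not a redex.
Cirstea, Lenglet and Moreau~\cite{CLM17} faithfully encode programmable
strategies in ordinary TRSs. These transformations reach a redex by
traversing the term, so the cost of a step is not bounded by a constant
even for left-linear systems. As rewriting is Turing complete, the mere
existence of a complete reduction is not at issue here. Our results concern
the form, size and cost of the simulation.

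We borrow several ideas. Marks that block rewriting, the symbol $\tp$, and
rules extended by contexts come from~\cite{EH10}. Handling a term as a name
with a list of arguments, to keep an encoding small, appears
in~\cite{CLM17}. Our treatment of wrong marks follows the layer arguments
used for modularity and type elimination~\cite{Za94,Oh02}. The translation
of clauses into rules is an unraveling~\cite{Ma96} with an explicit stack.

\section{Preliminaries}

We use standard notions of term rewriting~\cite{Oh02}. Fix a finite
signature $\Sigma$ containing a constant $\sy e$, and a TRS
$R=\{\ell_1\to r_1,\dots,\ell_m\to r_m\}$ over $\Sigma$ with $m\ge1$. The
\emph{size} of a system is the number of symbol occurrences in its rules
plus the sum of $1+\mathrm{arity}(f)$ over its signature. A position is
\emph{above} $p$ if it is a proper prefix of $p$. The \emph{height} of a
term is the greatest length of its positions. A step at $p$ is
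\emph{outermost} if there is no redex above $p$, and $R$ is
\emph{outermost ground terminating} if $\oto$ is terminating on ground
terms.

A $\mu$TRS is a TRS with a set $\mu(f)$ of argument places for each symbol
$f$. A position is \emph{replacing} if the path to it uses only such
places, and steps are allowed only at replacing positions. These steps are
closed under substitution, so termination may be checked on ground terms.

A \emph{semantic labeling} consists of an algebra and a labeling function
for each symbol. The term $\lab(t)$ arises from the ground term $t$ by
replacing each symbol $f$ with $f^\lambda$, where the label $\lambda$ is
determined by $f$ and the values of its arguments.

\begin{definition}
A term $t$ \emph{fits} a term $w$ if each position of $w$ that carries a
function symbol is a position of $t$ with the same symbol. A
\emph{candidate} is a term that fits some $\ell_j$. Let $d$ be the greatest
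depth of a function symbol in a left-hand side, the root having depth $0$.
We write $s\equiv_k t$ if $s$ and $t$ have the same symbols at all depths
less than $k$. The term $\cut(t)$ arises from $t$ by replacing the subterms
at depth $d+1$ with $\sy e$.
\end{definition}

Every redex is a candidate. If $s\equiv_{d+1}t$, then $\cut(s)=\cut(t)$,
and $s$ is a candidate if and only if $t$ is. If $R$ is quasi-left-linear,
every candidate fits a linear left-hand side and is therefore a redex. In
that case outermost steps have no obstacles, as claimed above.

\section{Rewriting with Unreliable Marks}\label{sec:marks}

In this section we describe a class of steps that is terminating on all
marked terms, correctly marked or not, whenever $R$ is outermost ground
terminating.

Let $\Sigma^\star=\{f^\star\mid f\in\Sigma\}$ be a marked copy of $\Sigma$.
Let $\Gamma$ consist of $\Sigma$, $\Sigma^\star$, a unary symbol $\tp$, and
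\emph{auxiliary} symbols to be introduced later. All arguments of symbols
in $\Sigma\cup\{\tp\}$ are replacing, and $\mu(g)=\emptyset$ for every
other symbol $g$. For a ground $\Sigma$-term $t$, let $\mk(t)$ be obtained
by marking the root of every subterm that is a candidate, and put
$\enc t=\tp(\mk(t))$. This is a semantic labeling by the finite algebra of
the terms $\cut(t)$.

\begin{definition}
Let $u=g(u_1,\dots,u_n)$ be a ground $\Gamma$-term.
\begin{enumerate}[(i)]
\item Its \emph{erasure} $\er(u)$ is $f(\er(u_1),\dots,\er(u_n))$ if
$g\in\{f,f^\star\}$ with $f\in\Sigma$, and $\sy e$ otherwise.
\item It is \emph{honest} if $g\in\Sigma^\star$, or if $g\in\Sigma$ and
$\er(u)$ is not a candidate. Otherwise it is \emph{dishonest}.
\item Its \emph{view} $\vw(u)$ is $f(\vw(u_1),\dots,\vw(u_n))$ if $u$ is
honest and $g\in\{f,f^\star\}$. If $u$ is dishonest,
$\vw(u)=\cut(\er(u))$.
\item Its \emph{rank} $\rk(u)$ is the greatest number, along one path of
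$u$, of dishonest subterms with root in $\Sigma\cup\{\tp\}$.
\end{enumerate}
\end{definition}

The view ignores whatever happens deep inside a dishonest subterm. By
induction on $u$,
\begin{equation}\label{eq:view}
  \vw(u)\equiv_{d+1}\er(u),\qquad\text{and}\qquad
  \vw(u)=\er(u)\ \text{ if }\rk(u)=0.
\end{equation}
In particular, the view of an honest term with unmarked root is not a
redex. The term $\mk(t)$ has rank $0$ and view $t$.

\begin{definition}
We write $u\rhd_k v$ if $u$ is honest and
\[
  \vw(u)\oto\vw(v),\qquad \er(u)\equiv_k\er(v),\qquad \rk(v)\le\rk(u).
\]
The \emph{safe pairs} are the pairs $(u,v)$ with $u\rhd_d v$ and the pairs
$(\tp(u),\tp(v))$ with $u\rhd_0 v$. A \emph{safe step}
$C[u]\Rightarrow C[v]$ consists of a safe pair $(u,v)$ in a context whose
hole is replacing.
\end{definition}

\begin{lemma}\label{lem:AB}
Every safe step from $\tp(u)$ leads to a term $\tp(v)$ with
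$\rk(v)\le\rk(u)$, and one of the following holds.
\begin{enumerate}[\upshape(A)]
\item $\vw(u)\oto\vw(v)$.
\item $\vw(u)=\vw(v)$, and the outermost dishonest subterms of $u$ and $v$
have the same positions. The step takes place in one of these subterms,
and that subterm has its root in $\Sigma\cup\{\tp\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step at the root of $\tp(u)$ satisfies (A) by definition. Otherwise
$u=C[w]$ and $v=C[w']$ for a safe pair $(w,w')$. For both kinds of safe
pair, $\er(w)\equiv_d\er(w')$ and $\rk(w')\le\rk(w)$. At each position $q$
above the hole we therefore have $\er(u|_q)\equiv_{d+1}\er(v|_q)$. So
$u|_q$ and $v|_q$ are both honest, or both dishonest with the same view.
This gives $\rk(v)\le\rk(u)$.

Suppose that $w$ and all subterms of $u$ above the hole are honest. Then
$w\rhd_d w'$, and the views of $u$ and $v$ are $D[\vw(w)]$ and $D[\vw(w')]$
for one context $D$. The symbols above the hole are unmarked, since the
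hole is replacing. By~\eqref{eq:view} none of them is the root of a redex
in $\vw(u)$, and (A) holds.

Otherwise let $q$ be the first position on the path to the hole at which
$u$ is dishonest. Either $q$ is above the hole, or $q$ is the hole and both
$w$ and $w'$ have root $\tp$. In both cases the symbol at $q$ lies in
$\Sigma\cup\{\tp\}$, and $v|_q$ is dishonest with the same view as $u|_q$.
Hence (B) holds.
\end{proof}

\begin{proposition}\label{prop:safe}
If $R$ is outermost ground terminating, then $\Rightarrow$ is terminating
on all ground $\Gamma$-terms.
\end{proposition}

\begin{proof}
Safe steps are closed under the context $\tp(\Box)$. So it suffices to
show, by induction on $\rk(u)$, that $\tp(u)$ has no infinite sequence of
safe steps. Such a sequence would have only finitely many steps of type
(A). After the last of them the positions of the outermost dishonest
subterms are fixed. One of these subterms, say $w$, receives infinitely
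many steps. Its arguments have rank less than $\rk(u)$.

If $w=\tp(w')$, this contradicts the induction hypothesis for $w'$.
Otherwise $w=f(w_1,\dots,w_n)$ with $f\in\Sigma$. This subterm stays
dishonest, so no step occurs at its root. Then some $w_i$, and hence
$\tp(w_i)$, has an infinite sequence, again a contradiction.
\end{proof}

\section{Checking Rewrite Steps}\label{sec:check}

We now give a small program that produces only safe pairs, and enough of
them to simulate outermost rewriting. We first state it as a set of Horn
clauses and then turn it into rewrite rules.

We use the auxiliary list constructors $\nil$ and `$\cons$', with the usual
notation $[x_1,\dots,x_n]$. For each $f\in\Sigma$ there is an auxiliary
constant $\hat f$, its \emph{name}. Enumerate the names as
$\nu_1,\dots,\nu_{|\Sigma|}$. For a $\Sigma$-term $w$, let $w^\star$ be $w$
with all function symbols marked. Let $\pi_j$ be $\ell_j$ with every
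variable replaced by $\nil$. Let $\lambda_j$ be a linear term obtained from
$\ell_j$ by keeping one occurrence of each variable and replacing the other
occurrences by fresh variables.

\begin{definition}\label{def:program}
The \emph{checking program} has the following clauses, for $f\in\Sigma$,
$1\le n<|\Sigma|$, $i\in\{0,1\}$, $1\le j\le m$ and $0\le k\le d$, where
$k'=\max(k-1,0)$. A semicolon separates inputs from outputs; without it,
all arguments are inputs. The displayed variables do not occur in $R$ or
in any $\lambda_j$.
{\small
\begin{align*}
&\pd{Less}(\nu_n,\nu_{n+1})
 \qquad \pd{Less}(\nu_n,y)\Leftarrow\pd{Less}(\nu_{n+1},y)\\
&\pd{Diff}(x,y)\Leftarrow\pd{Less}(x,y)
 \qquad \pd{Diff}(x,y)\Leftarrow\pd{Less}(y,x)\\[4pt]
&\pd{Read}_i(f^\star(\vec x);\hat f,[\vec x])
 \qquad \pd{Read}_0(f(\vec x);\hat f,[\vec x])
 \qquad \pd{Read}_1(f(\vec x);\hat f,[\vec x])
        \Leftarrow\pd{Plain}(f(\vec x))\\
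&\pd{Build}(\hat f,[\vec x];f^\star(\vec x))
 \qquad \pd{Build}(\hat f,[\vec x];f(\vec x))
        \Leftarrow\pd{Plain}(f(\vec x))\\[4pt]
&\pd{Apart}_i(x,y)\Leftarrow\pd{Read}_i(x;\varphi,\xs),\
   \pd{Read}_i(y;\psi,\ys),\ \pd{Diff}(\varphi,\psi)\\
&\pd{Apart}_i(x,y)\Leftarrow\pd{Read}_i(x;\varphi,\xs),\
   \pd{Read}_i(y;\psi,\ys),\ \pd{Some}_i(\xs,\ys)\\
&\pd{Some}_i(x\cons\xs,y\cons\ys)\Leftarrow\pd{Apart}_i(x,y)
 \qquad \pd{Some}_i(x\cons\xs,y\cons\ys)\Leftarrow\pd{Some}_i(\xs,\ys)\\
&\pd{Plain}(x)\Leftarrow\pd{Apart}_0(x,\pi_1),\dots,
   \pd{Apart}_0(x,\pi_m)\\[4pt]
&\pd{Copy}(x;x)
 \qquad \pd{Copy}(x;y)\Leftarrow\pd{Read}_1(x;\varphi,\xs),\
   \pd{All}(\xs;\ys),\ \pd{Build}(\varphi,\ys;y)\\
&\pd{All}(\nil;\nil)
 \qquad \pd{All}(x\cons\xs;y\cons\ys)\Leftarrow\pd{Copy}(x;y),\
   \pd{All}(\xs;\ys)\\[4pt]
&\pd{Miss}_j(x)\Leftarrow\pd{Apart}_0(x,\pi_j)
 \qquad \pd{Miss}_j(x)\Leftarrow\pd{Copy}(x;\lambda_j^\star),\
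   \pd{Apart}_1(\lambda_j^\star,\ell_j^\star)\\
&\pd{Free}(x)\Leftarrow\pd{Miss}_1(x),\dots,\pd{Miss}_m(x)\\[4pt]
&\pd{Step}_0(x;y)\Leftarrow\pd{Copy}(x;\ell_j^\star),\
   \pd{Copy}(r_j^\star;y)\\
&\pd{Step}_k(x;y)\Leftarrow\pd{Free}(x),\ \pd{Read}_1(x;\varphi,\xs),\
   \pd{One}_{k'}(\xs;\ys),\ \pd{Build}(\varphi,\ys;y)\\
&\pd{One}_k(x\cons\xs;y\cons\xs)\Leftarrow\pd{Step}_k(x;y)
 \qquad \pd{One}_k(x\cons\xs;x\cons\ys)\Leftarrow\pd{One}_k(\xs;\ys)\\[4pt]
&\pd{Main}(x;y)\Leftarrow\pd{Step}_d(x;y)
 \qquad \pd{Main}(\tp(x);\tp(y))\Leftarrow\pd{Step}_0(x;y)
\end{align*}}%
A \emph{derivation} is a finite tree of ground $\Gamma$-instances of
clauses, and its \emph{size} is its number of nodes.
\end{definition}

The predicate $\pd{Copy}$ changes marks near the root of a term. This lets
one pattern $\ell_j^\star$ stand for all markings of $\ell_j$.

\begin{lemma}\label{lem:correct}
Derivable atoms have the following properties.
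\begin{enumerate}[\upshape(i)]
\item $\pd{Diff}(\varphi,\psi)$ implies $\varphi\ne\psi$. Each of
$\pd{Read}_i(u;\varphi,l)$ and $\pd{Build}(\varphi,l;u)$ implies that $u$
is $f(\vec u)$ or $f^\star(\vec u)$, with $\varphi=\hat f$ and
$l=[\vec u]$. For $\pd{Read}_1$ and $\pd{Build}$, the term $u$ is honest.
\item If $\pi$ is a $\Sigma$-term $w$ with its variables replaced by
$\nil$, then $\pd{Apart}_0(u,\pi)$ implies that $\er(u)$ does not fit $w$.
Hence $\pd{Plain}(u)$ implies that $\er(u)$ is not a candidate.
\item $\pd{Apart}_1(u,v)$ implies $\vw(u)\ne\vw(v)$.
\item $\pd{Copy}(u;v)$ implies that $u$ and $v$ have the same view and
rank, and that both or neither are honest.
\item $\pd{Free}(u)$ implies that $\vw(u)$ is not a redex.
\item $\pd{Step}_k(u;v)$ implies $u\rhd_k v$. Hence $\pd{Main}(u;v)$
implies that $(u,v)$ is a safe pair.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on derivations. On lists, $\pd{Some}_i$
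yields $\pd{Apart}_i$ at some index, and $\pd{All}$ yields $\pd{Copy}$ at
every index. The predicate $\pd{One}_k$ yields $\pd{Step}_k$ at one index
and leaves the other entries unchanged.

Item (i) is read off from the clauses, using (ii) for honesty. In (ii),
$w$ is not a variable, since $\pd{Read}_0$ fails on $\nil$. Either the
roots of $\er(u)$ and $w$ differ, or some argument does not fit. In (iii)
both terms are honest, so their views have different roots or differ in an
argument. In (iv), either $u=v$, or both terms are honest with the same
name and their arguments have the same views and ranks.

For (v) we show that $\pd{Miss}_j(u)$ implies that $\vw(u)$ is not an
instance of $\ell_j$. For the first clause use (ii) and~\eqref{eq:view}.
For the second, let $\sigma$ be the instantiation and
$\theta=\vw\circ\,\sigma$. Terms with a marked root are honest, so (iv) and
(iii) give $\vw(u)=\lambda_j\theta\ne\ell_j\theta$. Any substitution
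matching $\ell_j$ to $\lambda_j\theta$ agrees with $\theta$ on the
variables of $\ell_j$, by the choice of $\lambda_j$. So there is none.

For the first $\pd{Step}$ clause, (iv) shows that $u$ is honest, that
$\vw(u)=\ell_j\theta$ and $\vw(v)=r_j\theta$, and that
$\rk(v)=\rk(r_j^\star\sigma)\le\rk(\ell_j^\star\sigma)=\rk(u)$. For the
second, $u$ and $v$ are honest and have the same name. One pair of
arguments is related by $\rhd_{k'}$ and the others are equal. As $\vw(u)$
is not a redex and $k'+1\ge k$, we get $u\rhd_k v$.
\end{proof}

In bounds on derivations and simulations, constants depend only on $R$.

\begin{lemma}\label{lem:exists}
Let $s\oto t$ be a ground step at position $p$ with $a$ obstacles, and let
$s$ have height $h$. For $k\le\min(d,|p|)$, the atom
$\pd{Step}_k(\mk(s);\mk(t))$ has a derivation of size $O(1+|p|+ah)$.
\end{lemma}

\begin{proof}
Call a term \emph{clean} if all its subterms are honest. Every term
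$\mk(w)$ is clean.

If $u$ is clean and $\er(u)$ does not fit $\ell_j$, follow the path to a
highest position of disagreement. This derives $\pd{Apart}_0(u,\pi_j)$ in
size $O(1)$. Consequently a clean term can be taken apart by $\pd{Read}_1$,
and assembled by $\pd{Build}$, in size $O(1)$. In the same way, if $u$ and
$v$ are clean with different erasures, then $\pd{Apart}_1(u,v)$ has a
derivation of size $O(1+\mathrm{height}(u))$.

For a ground substitution $\sigma$ put $\bar\sigma=\mk\circ\,\sigma$. By
induction on the $\Sigma$-term $w$, both
\begin{equation}\label{eq:copy}
  \pd{Copy}(\mk(w\sigma);w^\star\bar\sigma)\qquad\text{and}\qquad
  \pd{Copy}(w^\star\bar\sigma;\mk(w\sigma))
\end{equation}
have derivations of size linear in the size of $w$. Taking $w=\ell_j$ and
$w=r_j$, we derive $\pd{Step}_0(\mk(s|_p);\mk(t|_p))$ in size $O(1)$.

Let $q$ be above $p$, so that $s|_q$ is not a redex. For each $j$, either
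$s|_q$ does not fit $\ell_j$, or $s|_q=\lambda_j\sigma\ne\ell_j\sigma$ for
some $\sigma$. In the first case $\pd{Miss}_j(\mk(s|_q))$ has a derivation
of size $O(1)$. In the second case $s|_q$ is an obstacle, and
\eqref{eq:copy} and $\pd{Apart}_1$ give one of size $O(h)$. Now apply the
second $\pd{Step}$ clause at each of the $|p|$ positions above $p$.
\end{proof}

\begin{definition}
For each predicate $P$ we add an auxiliary \emph{call} symbol $P$ and a
\emph{return} symbol $P'$. Their last argument is a stack. Consider a
clause
\[
  c:\quad P(\vec s;\vec t)\Leftarrow
  Q_1(\vec s_1;\vec t_1),\dots,Q_n(\vec s_n;\vec t_n).
\]
If $n=0$, it yields the rule $P(\vec s,\kappa)\to P'(\vec t,\kappa)$.
Otherwise let $X_i$ list the variables of
$\vec s,\vec t_1,\dots,\vec t_{i-1}$, and take new auxiliary \emph{frame}
symbols $c_1,\dots,c_n$. The clause yields
\begin{align*}
 P(\vec s,\kappa)&\to Q_1(\vec s_1,c_1(X_1,\kappa))\\
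 Q_i'(\vec t_i,c_i(X_i,\kappa))&\to
   Q_{i+1}(\vec s_{i+1},c_{i+1}(X_{i+1},\kappa))\qquad(1\le i<n)\\
 Q_n'(\vec t_n,c_n(X_n,\kappa))&\to P'(\vec t,\kappa).
\end{align*}
These rules form the \emph{machine} $M$. We write $\mapsto$ for an $M$-step
at the root, and call a sequence of such steps a \emph{run}.
\end{definition}

Inspection of Definition~\ref{def:program} shows that in each rule of $M$
the variables on the right also occur on the left.

\begin{lemma}\label{lem:machine}
\begin{enumerate}[\upshape(i)]
\item $\pd{Main}(u,\nil)\mapsto^*\pd{Main}'(v,\nil)$ if and only if
$\pd{Main}(u;v)$ is derivable. A derivation of size $n$ gives a run of
length $2n-1$.
\item No ground $\Gamma$-term has an infinite run.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A run from a call $P(\vec u,\kappa)$ leaves $\kappa$ untouched until it
first reaches a return term with stack $\kappa$. We then say that the call
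\emph{returns}. By induction on the length of the run, the return term is
$P'(\vec v,\kappa)$ with $P(\vec u;\vec v)$ derivable. Conversely, a
depth-first traversal of a derivation gives such a run, in which a clause
with $b$ premises accounts for $b+1$ steps. A return term with stack $\nil$
has no step, so (i) follows.

(ii) Give $f$ and $f^\star$ the weight $\mathrm{arity}(f)+2$, give $\nu_n$
the weight $|\Sigma|+1-n$, and give all other symbols weight $1$. The
weight of a term is the sum over its symbols. Order the predicates in
groups:
\begin{gather*}
 \pd{Less}<\pd{Diff}<\pd{Read}_0<\{\pd{Apart}_0,\pd{Some}_0\}<\pd{Plain}
 <\{\pd{Read}_1,\pd{Build}\}\\
 <\{\pd{Apart}_1,\pd{Some}_1\}<\{\pd{Copy},\pd{All}\}<\{\pd{Miss}_j\}_j
 <\pd{Free}<\{\pd{Step}_k,\pd{One}_k\}_k<\pd{Main}.
\end{gather*}
Every subcall of a call goes to an earlier group, or to the same group with
a lighter first input. For $\pd{Apart}$, $\pd{Copy}$ and $\pd{Step}$ this
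holds because $\pd{Read}_i$ returns the list of arguments of its input,
which is lighter than that input. By well-founded induction, no call runs
forever without returning.

Now take an arbitrary return term whose stack begins with $n$ nested
frames. If $n=0$ it has no step. Otherwise, after finitely many calls, a
run from it is stuck or reaches a return term with $n-1$ frames. Induction
on $n$ completes the proof.
\end{proof}

\section{Checked Labeling}\label{sec:trans}

We embed the machine in a $\mu$TRS. Add to $\Gamma$ an auxiliary constant
$\hat\rho$ for each rule $\rho$ of $M$. Outside $\Gamma$ we take three
ternary \emph{control symbols} $\sy{try}$, $\sy{rev}$ and $\sy{redo}$,
without replacing arguments. Their third argument stores the input of the
machine, and their second stores the record of a run.

\begin{definition}[Checked labeling]
The $\mu$TRS $S(R)$ has the following rules, for all
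$g\in\Sigma\cup\Sigma^\star\cup\{\tp\}$ and all rules $\rho:l\to r$ of $M$,
with $w$ and $z$ fresh.
\begin{align*}
 g(\vec x)&\to\sy{try}(\pd{Main}(g(\vec x),\nil),\nil,g(\vec x))\tag{S1}\\
 \sy{try}(l,w,z)&\to\sy{try}(r,\hat\rho\cons w,z)\tag{S2}\\
 \sy{try}(\pd{Main}'(x,\nil),w,z)&\to\sy{rev}(w,\nil,z)\tag{S3}\\
 \sy{rev}(x\cons y,w,z)&\to\sy{rev}(y,x\cons w,z)\tag{S4}\\
 \sy{rev}(\nil,w,z)&\to\sy{redo}(\pd{Main}(z,\nil),w,z)\tag{S5}\\
 \sy{redo}(l,\hat\rho\cons w,z)&\to\sy{redo}(r,w,z)\tag{S6}\\
 \sy{redo}(\pd{Main}'(x,\nil),\nil,z)&\to x\tag{S7}
\end{align*}
\end{definition}

\begin{lemma}\label{lem:size}
The size of $S(R)$ is at most an absolute constant times the size of $R$.
\end{lemma}

\begin{proof}
The clauses indexed by $f$ have size $O(1+\mathrm{arity}(f))$, and those
indexed by $j$ have size linear in that of $\ell_j\to r_j$. The clauses for
$\pd{Plain}$ and $\pd{Free}$ are linear in the size of $R$. There remain
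$O(|\Sigma|+d)$ clauses of constant size. Each clause has at most four
premises or just one variable, so the frames increase its size only by a
constant factor. Finally, $S(R)$ contains two copies of each rule of $M$,
the rules (S1), and four more rules.
\end{proof}

Steps without obstacles can also be precomputed. A \emph{stump} is a linear
term over $\Sigma\cup\Sigma^\star$ whose variable positions are exactly its
positions of length $d$.

\begin{definition}
Take a rule $\ell\to r$ of $R$ and a $\Sigma$-context $C$ with its hole at
depth $k\le d$, whose arguments off the path to the hole are distinct fresh
variables. Let $\tau$ map the variables of $C[\ell]$ to stumps with
disjoint variables. In $C[\ell]\tau$ and $C[r]\tau$, a symbol coming from
$C$, $\ell$ or $r$ has no variable within distance $d$ below it. So its
subterm erases to a candidate in all ground instances or in none. Mark the
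symbol in the first case, and call the resulting terms $L$ and $L'$.

If no symbol of $C$ is marked in $L$, then $\tp(L)\to\tp(L')$ is a
\emph{shortcut}, and for $k=d$ so is $L\to L'$. The system $S^+(R)$ is
$S(R)$ together with all shortcuts, of which there are finitely many up to
renaming.
\end{definition}

\begin{lemma}\label{lem:short}
Every ground $\Gamma$-instance of a shortcut is a safe pair.
\end{lemma}

\begin{proof}
In $L\theta$ and $L'\theta$, all subterms rooted at symbols from $C$,
$\ell$ or $r$ are honest. So the views are $C[\ell]\sigma$ and
$C[r]\sigma$, where $\sigma(x)=\vw(x\tau\theta)$. The step between them is
outermost, since $C$ is unmarked in $L$. The erasures agree at depths less
than $k$. The two ranks are the maxima of $\rk(x\tau\theta)$ over the
variables of $C[\ell]$ and of $C[r]$, respectively. Thus
$L\theta\rhd_k L'\theta$.
\end{proof}

We first prove the simulation, which gives soundness.

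\begin{proposition}\label{prop:sim}
Let $s\oto t$ be a ground step with $a$ obstacles, and let $s$ have height
$h$. Then $\enc s\to^+\enc t$ in $S(R)$ in $O(1+ah)$ steps. If $a=0$, then
$\enc s\to\enc t$ in $S^+(R)$.
\end{proposition}

\begin{proof}
Let $p$ be the position of the step. Suppose first that $a=0$ and
$|p|\ge d$. Let $q$ be the prefix of $p$ of length $|p|-d$, and put
$u=\mk(s|_q)$ and $v=\mk(t|_q)$. There is no candidate above $q$ in $s$.
Since $s|_q\equiv_d t|_q$, there is none in $t$ either. So $\enc s=D[u]$
and $\enc t=D[v]$ for a context $D$ with a replacing hole. By
Lemma~\ref{lem:exists}, $\pd{Main}(u;v)$ has a derivation of size $O(1)$.

In all other cases put $u=\enc s$ and $v=\enc t$. Either $|p|<d$, or
$a\ge1$ and $|p|\le ah$. So Lemma~\ref{lem:exists} with $k=0$ gives a
derivation of $\pd{Main}(u;v)$ of size $O(1+ah)$.

Lemma~\ref{lem:machine} turns the derivation into a run, say of length $n$.
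Rules (S1)--(S7) record this run, reverse the record and replay it, and so
rewrite $u$ to $v$ in $3n+4$ root steps.

If $a=0$, then $u\to v$ is also an instance of a shortcut. Take for $C$ the
path to the redex, and for $\tau(x)$ the part of depth less than $d$ of the
marked term matched by $x$.
\end{proof}

For completeness we must interpret every term of the target. The
\emph{level} of a term is the greatest number of control symbols on one of
its paths. To a term $\sy{redo}(c,w,z)$ at most one rule applies, since $w$
determines it, and (S6) shortens $w$. So this term has a unique maximal
rewrite sequence of (S6)-steps, possibly followed by an (S7)-step. If that
(S7)-step exists, we call the term \emph{successful}, and the reduct its
\emph{result}. The result has smaller level, because the rules of $M$
contain no control symbols.

\begin{definition}
The \emph{decoding} $\delta$ maps ground terms of the target to ground
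$\Gamma$-terms. It is defined by induction on level and then size:
\begin{itemize}
\item $\delta(g(u_1,\dots,u_n))=g(\delta(u_1),\dots,\delta(u_n))$ for
$g\in\Gamma$;
\item $\delta(u)=\delta(v)$ if $u$ is successful with result $v$;
\item $\delta(g(c,w,z))=\delta(z)$ for every other term whose root $g$ is a
control symbol.
\end{itemize}
A step of $S^+(R)$ is a \emph{commit} if it applies a shortcut, or applies
(S5) and creates a successful term. All other steps are \emph{silent}.
\end{definition}

\begin{lemma}\label{lem:decode}
\begin{enumerate}[\upshape(i)]
\item If $u\to v$ is silent, then $\delta(u)=\delta(v)$. If it is a commit,
then $\delta(u)\Rightarrow\delta(v)$.
\item There is no infinite sequence of silent steps.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\delta$ commutes with all symbols of $\Gamma$. So it maps an
instance of a rule over $\Gamma$ to an instance of the same rule. In
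particular it maps runs of $M$ to runs of $M$, and
Lemma~\ref{lem:machine}(ii) extends to terms containing control symbols.

(i) All symbols above a replacing position lie in $\Sigma\cup\{\tp\}$. It
therefore suffices to consider root steps. Rules (S1)--(S4) and silent
applications of (S5) keep $\delta$ equal to the decoding of the stored
input. Rule (S6) preserves the stored input, success, and the result. Rule
(S7) leads from a successful term to its result.

For shortcuts use Lemma~\ref{lem:short}. Finally, let (S5) create a
successful term $\sy{redo}(\pd{Main}(z,\nil),w,z)$ with result $x$. The
decoding changes from $\delta(z)$ to $\delta(x)$. Success provides a run
from $\pd{Main}(z,\nil)$ to $\pd{Main}'(x,\nil)$. Applying $\delta$ gives
\[
  \pd{Main}(\delta(z),\nil)\mapsto^*\pd{Main}'(\delta(x),\nil).
\]
By Lemmas~\ref{lem:machine}(i) and~\ref{lem:correct},
$(\delta(z),\delta(x))$ is a safe pair.

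(ii) A term with a control symbol at its root has only root steps. If it is
not successful, every silent sequence from it is finite. Indeed, there are
finitely many (S2)-steps because $M$ has no infinite run, and finitely many
(S4)-steps. A silent (S5)-step leads to an unsuccessful $\sy{redo}$-term,
and such a term is stuck after finitely many (S6)-steps.

For the remaining terms use induction on level and then size. A successful
term leads in finitely many steps to its result, which has smaller level.
For $g(u_1,\dots,u_n)$ with $g\in\Gamma$, the induction hypothesis allows
only finitely many silent steps in the arguments before a root step. A
silent root step applies (S1) and yields a $\sy{try}$-term, which was
treated above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) are Lemma~\ref{lem:size} and
Proposition~\ref{prop:sim}. That proposition also maps outermost sequences
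to sequences of $S(R)$, and infinite ones to infinite ones. Since
$S(R)\subseteq S^+(R)$, it remains to prove the converse statements of (i)
for $S^+(R)$.

By Lemma~\ref{lem:decode}, $\delta$ maps each ground sequence of $S^+(R)$
to a sequence of safe steps, and infinite sequences to infinite ones. If
$R$ is outermost ground terminating, then $S^+(R)$ is therefore terminating
by Proposition~\ref{prop:safe}.

Now let the sequence start in $\enc s=\tp(\mk(s))$, which is its own
decoding. The rank of $\mk(s)$ is $0$, and ranks do not increase. So every
safe step is of type (A) in Lemma~\ref{lem:AB}, and the views form an
outermost sequence from $s$. This sequence is infinite if the given one is,
and it ends in $t$ if the given one ends in $\enc t$.
\end{proof}

In~\cite[Section~5]{EH10}, the equivalence between outermost termination
and outermost ground termination over an enlarged signature needs
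quasi-left-linearity as well. We can avoid this second use of the
hypothesis.

\begin{corollary}\label{cor:open}
From every TRS $R$ one can construct a $\mu$TRS of linear size that is
terminating if and only if $R$ is outermost terminating on all terms,
including those with variables.
\end{corollary}

\begin{proof}
Let the variables be $z_0,z_1,\dots$, and add a unary auxiliary symbol
$\sy{var}$. Put $\mk(z_n)=\sy{var}([\nil,\dots,\nil])$, with $n$ entries.
Put $\er(\sy{var}(w))=z_n$, where $n$ is maximal such that $w$ has the form
$w_1\cons\cdots\cons w_n\cons w'$. A term $\sy{var}(w)$ is dishonest, has
view $z_n$, and its root does not count towards the rank.
Section~\ref{sec:marks} then holds unchanged, with erasures and views that
may contain variables. Add the clauses
\begin{gather*}
 \pd{Apart}_i(\sy{var}(x),y)\Leftarrow\pd{Read}_0(y;\psi,\ys)\qquad
 \pd{Apart}_i(x,\sy{var}(y))\Leftarrow\pd{Read}_0(x;\varphi,\xs)\\
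 \pd{Apart}_1(\sy{var}(\nil),\sy{var}(y\cons\ys))\qquad
 \pd{Apart}_1(\sy{var}(x\cons\xs),\sy{var}(\nil))\\
 \pd{Apart}_1(\sy{var}(x\cons\xs),\sy{var}(y\cons\ys))\Leftarrow
 \pd{Apart}_1(\sy{var}(\xs),\sy{var}(\ys)).
\end{gather*}
They satisfy Lemma~\ref{lem:correct}(ii) and (iii), since a view and an
erasure have the same root. They also respect the ordering in
Lemma~\ref{lem:machine}. In the proof of Lemma~\ref{lem:exists}, admit the
terms $\mk(z_n)$ as leaves of clean terms. The new clauses handle exactly
the disagreements that involve a variable, so the derivations exist for
non-ground steps too. Their size now includes the cost of comparing
indices. The proofs of soundness and completeness for $S(R)$ apply without
further change.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use the system
\begin{equation}\tag{$R_0$}
\begin{aligned}
 \sy c&\to\sy e &\qquad
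 \sy g(x,x,y,z)&\to\sy k(\sy g(x,x,z,z))\\
 \sy k(\sy k(x))&\to\sy k(x) &
 \sy k(\sy g(x,x,y,y))&\to\sy e\\
 \sy{dup}(x,y,z)&\to\sy{eq}(x,x,y,z) &
 \sy{eq}(x,x,y,y)&\to\sy e
\end{aligned}
\end{equation}
over a signature that also contains unary symbols $\sy a$, $\sy b$ and a
binary symbol $\sy p$. The rule for $\sy g$ can undo a step in the third
argument by restoring a saved copy. It then locks the term against
repeating that step.

\begin{lemma}
$R_0$ is outermost terminating.
\end{lemma}

\begin{proof}
Call the instances of $\sy k(\sy g(x,x,y,y))$ \emph{locked}. Let $\omega$
be $0$ on $\sy e$ and on variables, and $1$ on locked terms. Let
$\omega(\sy{dup}(\vec t))=3+2\sum_i\omega(t_i)$, and
$\omega(f(\vec t))=2+\sum_i\omega(t_i)$ in all other cases. Every root step
decreases $\omega$; for the $\sy g$-rule, note that the reduct is locked.
If an outermost step takes place in an argument of $t$, then $t$ is not
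locked, so $\omega(t)\ge2$. The reduct is either locked, or is weighed by
the same formula as $t$ with one smaller summand. By induction every
outermost step decreases $\omega$.
\end{proof}

A complete transformation must thus map $R_0$ to a terminating system. In
the first bound the rules and auxiliary symbols of that system are
arbitrary.

\begin{theorem}\label{thm:lower}
Let $\lab$ be a semantic labeling by a finite algebra, for the signature of
$R_0$ together with $\tp$. Let $S$ be a finite terminating $\mu$TRS such
that $s\oto t$ implies $\lab(\tp(s))\to_S^*\lab(\tp(t))$ for all ground
terms. Then there are constants $B$ and $h_0$ with the following property.
For all $1\le n\le K$ there is a step $s\oto t$ with $2n$ obstacles and
$\mathrm{height}(s)\le5K+h_0$ such that every $S$-sequence from
$\lab(\tp(s))$ to $\lab(\tp(t))$ has at least $nK/B$ steps.
\end{theorem}

\begin{proof}
Let $B$ bound the number of symbol occurrences in a rule of $S$. Choose
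distinct terms $v,v'$ of the form $\sy a^i(\sy e)$ with the same value in
the algebra, and let $h_0$ bound their heights. For $1\le j\le n$ and
$1\le i\le K$ put $w_{j,i}=\sy a^j(\sy b^i(\sy e))$ and
\[
 T_j=\sy p(w_{j,1},\sy p(w_{j,2},\dots\sy p(w_{j,K},v)\dots)).
\]
Define $T_j'$ in the same way from $v'$. Let $Z_0=\sy c$, $Y_0=\sy e$, and
\[
 Z_j=\sy k(\sy g(T_j,T_j',Z_{j-1},Z_{j-1})),\qquad
 Y_j=\sy k(\sy g(T_j,T_j',Y_{j-1},Z_{j-1})).
\]
Since $T_j\ne T_j'$ for all $j$, the term $s=Z_n$ rewrites to $t=Y_n$ by an
outermost step with $2n$ obstacles. Its height is at most $5K+h_0$.

In a term of $S$, an \emph{occurrence of $(j,i)$} is a subterm whose root
is a labeled $\sy p$ and whose first argument is $\lab(w_{j,i})$. Its
\emph{support} consists of its root position and the positions of its first
argument. A position lies in at most one support, over all pairs $(j,i)$,
because the root of that occurrence must be the nearest labeled $\sy p$ at
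or above the position.

Consider an $S$-step with rule $l\to r$ at position $q$. It \emph{touches}
$(j,i)$ if a support of $(j,i)$ in the source contains a position $q\pi$
with $\pi$ a position of $l$, or a support of $(j,i)$ in the target
contains $q\pi$ with $\pi$ a position of $r$. Variable positions are
included. A step touches at most $B$ pairs. So it suffices to show that
every sequence from $\lab(\tp(s))$ to $\lab(\tp(t))$ touches all $nK$
pairs.

Suppose that one such sequence never touches $(j,i)$. Let $F$ be the
labeled subterm of $T_j$ that starts with $\sy p(w_{j,i},\cdot)$. Let
$\Phi$ replace every outermost occurrence of $(j,i)$ in a term by $F$. We
claim that each step $u\to u'$ of the sequence satisfies
$\Phi(u)=\Phi(u')$ or $\Phi(u)\to_S\Phi(u')$.

Let the step be $C[l\sigma]\to C[r\sigma]$ at $q$. If $u$ or $u'$ has an
occurrence of $(j,i)$ above $q$, then $q$ lies in its second argument. So
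$u$ and $u'$ have occurrences at the same positions above $q$. If there is
one, then $\Phi(u)=\Phi(u')$. If there is none, recall that no occurrence
is rooted at a position of $l$ or $r$ either. Hence
\[
 \Phi(u)=C'[l(\Phi\circ\sigma)],\qquad \Phi(u')=C'[r(\Phi\circ\sigma)],
\]
where $C'$ has the same symbols as $C$ on the path to the hole. This is an
$S$-step, and the claim is proved.

Let $s'$ and $t'$ arise from $s$ and $t$ by replacing $T_j'$ with $T_j$
everywhere. As $v$ and $v'$ have the same value, $\Phi$ maps $\lab(\tp(s))$
to $\lab(\tp(s'))$ and $\lab(\tp(t))$ to $\lab(\tp(t'))$. Since $s'\ne t'$,
the claim gives $\lab(\tp(s'))\to_S^+\lab(\tp(t'))$. On the other hand, in
$t'$ we can rewrite
\begin{align*}
 \sy k(\sy g(T_j,T_j,Y_{j-1},Z_{j-1}))
 &\to\sy k(\sy k(\sy g(T_j,T_j,Z_{j-1},Z_{j-1})))\\
 &\to\sy k(\sy g(T_j,T_j,Z_{j-1},Z_{j-1})).
\end{align*}
Both steps are outermost, because $Y_{j-1}\ne Z_{j-1}$ and
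$T_{j'}\ne T'_{j'}$ for $j'>j$. They lead from $t'$ to $s'$. By hypothesis
$\lab(\tp(t'))\to_S^*\lab(\tp(s'))$, so $S$ has a cycle. This is a
contradiction.
\end{proof}

The theorem applies to the encoding $\enc\cdot$, so the bound of
Theorem~\ref{thm:main}(ii) is attained up to a constant factor. Taking
$n=K$ gives $\Omega(h^2)$.

For the second bound we drop all assumptions on the labels. A \emph{labeled
version} of a TRS $R$ is a possibly infinite $\mu$TRS, with rules of
bounded height, over symbols $f^\lambda$ with $f\in\Sigma\cup\{\tp\}$ and
arbitrary labels $\lambda$. We require that deleting the labels from any of
its rules gives a specified step $C[\ell\tau]\to C[r\tau]$ of $R$. Each of
its rewrite sequences then \emph{projects} to a sequence of $R$. The
context extensions of~\cite{EH10} are of this form.

\begin{theorem}\label{thm:onestep}
Let $S$ be a labeled version of $R_0$. Suppose that every finite outermost
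sequence of ground terms, placed below $\tp$, is the projection of an
$S$-sequence. Then $S$ is not terminating.
\end{theorem}

\begin{proof}
Let $N$ exceed the heights of both sides of all rules of $S$. An $S$-step
that projects to an application of $\ell\to r$ at $p$ has two properties.
\begin{enumerate}
\item[($\alpha$)] Its position is a prefix of $p$, shorter than $p$ by less
than $N$.
\item[($\beta$)] Let $x$ be a variable of $\ell$, and let $\eta$ be a
position of length at least $N$ in the term matched by $x$. Then the
labeled subterms at $\eta$ are identical for all occurrences of $x$ in
$\ell$ and in $r$.
\end{enumerate}
Property ($\beta$) holds because $\tau(x)$ has height less than $N$, so
that $\eta$ passes through a variable of the $S$-rule.

Write $t^+$ for $\sy a^N(t)$, and call $t^+$ the \emph{lower half} of
$t^{++}$. Put $P=\sy c^{++}$, $Q=\sy e^{++}$ and
\begin{align*}
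 U&=\sy k(\sy g(P,Q,P,P)) & V&=\sy k(\sy g(Q,Q,P,P))\\
 U'&=\sy k(\sy g(P,Q,Q,P)) & V'&=\sy k(\sy g(Q,Q,Q,P)).
\end{align*}
Then $U\oto V$, and also $U\oto U'\oto V'\oto\sy k(V)\oto V$. Consider the
outermost sequence
\begin{align*}
 \sy{dup}(U^{++},\sy c^+,\sy e^+)
 &\oto\sy{eq}(U^{++},U^{++},\sy c^+,\sy e^+)
  \oto^5\sy{eq}(V^{++},V^{++},\sy c^+,\sy e^+)\\
 &\oto\sy{eq}(V^{++},V^{++},\sy e^+,\sy e^+)\oto\sy e,
\end{align*}
in which the first copy of $U$ takes the short route and the second the
long one. Take an $S$-sequence that projects to it.

By ($\beta$), after the first step the lower halves of the two copies of
$U^{++}$ are the same labeled term $\bar U$. By ($\alpha$), the next five
steps take place inside these lower halves, and the following step does not
change them. By ($\beta$) for the last step, both routes end in the same
labeled term. So there are labelings $\bar U,\bar V,\bar U',\bar V'$ of
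$U^+,V^+,(U')^+,(V')^+$ with
\[
 \bar U\to_S\bar V,\qquad
 \bar U\to_S\bar U'\to_S\bar V'\to_S^2\bar V.
\]
By ($\alpha$), the steps $\bar U\to_S\bar V$ and $\bar U'\to_S\bar V'$
change only the lower half of the first argument of $\sy g$. The step
$\bar U\to_S\bar U'$ takes place in the third argument. By ($\beta$), the
two steps from $\bar V'$ to $\bar V$ preserve the lower half of the first
argument. Hence $\bar V$ and $\bar V'$ agree outside the third argument,
and their third arguments are those of $\bar U$ and $\bar U'$. The symbols
above that argument are the same in $\bar U$ and $\bar V$. So the step
$\bar U\to_S\bar U'$ can also be performed in $\bar V$, where it yields
$\bar V'$. We obtain the cycle $\bar V\to_S\bar V'\to_S^2\bar V$.
\end{proof}

\section{Discussion}

For transformations that label terms by a finite algebra, the cost of
completeness is now determined up to a constant factor. It is
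$\Theta(1+ah)$ steps per outermost step, and this is achieved by a system
of linear size. Endrullis and Hendriks ask for complete labelings with
fewer symbols and rules than their maximal
labeling~\cite[Section~11]{EH10}. Theorem~\ref{thm:main} shows that a
single mark suffices, if one is free to change the rules that maintain it.

A lower bound has to restrict the representation of terms in some way. If
$R$ is outermost terminating, one can represent $t$ by $\sy a^n(\sy e)$,
where $n$ is the length of its longest outermost sequence. The terminating
rule $\sy a(x)\to\sy e$ then simulates every step in one step. Our bounds
cover finite algebras with arbitrary rules, and arbitrary labels with one
labeled step per step. They leave open whether labels not computed by a
finite algebra, combined with auxiliary steps, can give constant overhead.

The shortcuts of $S^+(R)$ can be exponentially many or more. We do not know
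whether left-linear TRSs admit a complete transformation that has
polynomial size and uses exactly one step per step. Finally, checked
labeling has not been implemented, and we make no claim about how well
current termination provers handle the systems it produces.

\end{document}
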